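\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\grad}{\nabla}
\newcommand{\Trel}{\tau_{\mathrm{rel}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{A Short Proof of the Optimal Convergence Rate of Hamiltonian Monte Carlo}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Vempala proved that ideal \emph{Hamiltonian Monte Carlo} (HMC) for a density proportional to $e^{-f}$ has relaxation time $O(L/\mu)$ when $f$ is $\mu$-strongly convex and $L$-smooth. We give a short, self-contained proof under the same hypotheses: write the dynamics as a forced harmonic oscillator of frequency $\sqrt L$ and apply the triangle inequality. The argument also gives the exact constant. For every step-size $T\le \pi/(2\sqrt L)$ the spectral gap is at least $1-\cos(\sqrt\mu\,T)$, and a Gaussian attains this value.
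\end{abstract}

\section{Introduction}

Hamiltonian Monte Carlo is a Markov chain for sampling from a distribution $\nu\propto e^{-f}$ on $\R^d$. It regards the current point as a particle in the potential $f$, gives it a random velocity, and lets it move for a time $T$, called the step-size, according to
\begin{equation}\label{eq:ode}
	x''(t)=-\grad f(x(t)).
\end{equation}
The energy $f(x)+\frac12\norm{x'}^2$ is constant along the motion. If we allow for numerical error, the procedure is as follows.

\bigskip\noindent
\textbf{Hamiltonian Monte Carlo algorithm}

\medskip\noindent
Given a point $x^{(0)}$, a step-size $T$ and a tolerance $\delta$, repeat for $k=1,\dots,N$:
\begin{enumerate}
	\item Draw a fresh $v_k\sim N(0,I)$. Let $x_k(t)$ solve \eqref{eq:ode} with $x_k(0)=x^{(k-1)}$ and $x_k'(0)=v_k$.
	\item Compute a point $x^{(k)}$ within distance $\delta$ of $x_k(T)$.
\end{enumerate}

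The chain with $\delta=0$ is \emph{ideal} HMC. The main theorem of Chen and Vempala \cite{CV19} says that, for strongly convex and smooth $f$, its relaxation time is at most linear in the condition number. The difficulty is to show that two particles launched with the same velocity approach each other fast enough. For quadratic $f$ this can be read off from the explicit solution of \eqref{eq:ode}. We show that the solution formula for a single quadratic, $\frac L2\norm{x}^2$, is enough to handle every $f$.

\subsection{Preliminaries}

Throughout, $0<\mu\le L$, $\kappa=L/\mu$, and $f:\R^d\to\R$ is differentiable, $\mu$-strongly convex and $L$-smooth. That is, $f-\frac\mu2\norm{\cdot}^2$ is convex and $\grad f$ is $L$-Lipschitz. We do not assume that $f$ is twice differentiable. Under these hypotheses \eqref{eq:ode} has unique solutions for all time, and $\nu$ has a finite second moment.

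The transition operator of ideal HMC is $(Pg)(x_0)=\Exp\, g(x(T))$, where $x(0)=x_0$ and $x'(0)\sim N(0,I)$. As is standard, the chain is reversible with respect to $\nu$, because the map $(x(0),x'(0))\mapsto(x(T),-x'(T))$ is an involution that preserves energy and, by Liouville's theorem, volume. Thus $P$ is a self-adjoint contraction of $L_2(\nu)$. Write $\norm{\cdot}_\nu$ and $\ip{\cdot}{\cdot}_\nu$ for the norm and inner product of this space, and $L_2^0(\nu)$ for its subspace of mean-zero functions. The (absolute) \emph{spectral gap} and the \emph{relaxation time} are
\[
	\gamma=1-\sup\{\norm{Pg}_\nu : g\in L_2^0(\nu),\ \norm{g}_\nu=1\},
	\qquad \Trel=1/\gamma .
\]
The Wasserstein distance $W_2$ between two distributions is the infimum of $(\Exp\norm{X-Y}^2)^{1/2}$ over their couplings $(X,Y)$.

\subsection{Related work}

Mangoubi and Smith \cite{MS17} coupled two copies of HMC by giving them the same velocities, and obtained the rate $O(\kappa^2)$. Lee, Song and Vempala \cite{LSV18} reduced this to $O(\kappa^{1.5})$. The optimal order came from the following estimate for the same coupling.

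\begin{thm}[{\cite[Lemma 6 and Theorem 3]{CV19}}]\label{thm:CV}
	Two solutions of \eqref{eq:ode} with $x'(0)=y'(0)$ satisfy $\norm{x(t)-y(t)}^2\le(1-\mu t^2/4)\norm{x(0)-y(0)}^2$ for $0\le t\le 1/(2\sqrt L)$. Consequently, ideal HMC with $T=1/(2\sqrt L)$ has $\Trel=O(\kappa)$.
\end{thm}

The proof in \cite{CV19} has three stages. The first shows that $\norm{x-y}$ stays within a constant factor of its initial value, from above and from below. The second uses co-coercivity of $\grad f$ to bound $\norm{x'-y'}$ in terms of the curvature of $f$ accumulated between the two trajectories. The third inserts these bounds into the second derivative of $\norm{x-y}^2$ and integrates twice. The later proofs of contraction at this rate that we know, including the textbook account \cite{Chewi} and the versions for numerical integrators \cite{BS20,BM22}, likewise balance strong convexity against a velocity term controlled by co-coercivity. Monmarch\'e \cite{M22} takes a different route, through a modified entropy. It extends to targets with a log-Sobolev inequality, and requires $f\in C^2$ and $T\le1/(4\sqrt L)$. Long random step-sizes give faster rates \cite{MSWW26}, but define a different chain.

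Several ingredients of our proof have precedents. For quadratic $f$, the contraction factor $\cos(\sqrt\mu\,T)$ is a familiar computation \cite{V21,WW22}. Splitting the force into a harmonic part and a remainder is basic to HMC on Hilbert spaces \cite{BPSS11}. Closest in spirit is the work of Bou-Rabee and Eberle \cite{BE19}, who obtain contraction of the high modes from a small Lipschitz constant for the remainder. Comparison with a scalar integral equation appears in \cite[Lemma A.5]{LSV18} and in the first stage of \cite{CV19}. There it is applied around free motion, and gives the growth factor $\cosh(\sqrt L\,t)$. Our observation is that the same comparison, applied around an oscillator, already gives the optimal contraction, so that the rest of the argument can be dropped. The resulting inequality is the analogue for \eqref{eq:ode} of the Rauch--Berger comparison theorem for Jacobi fields \cite[Chapter 1]{CE75}, which we do not use. We have not seen it stated for HMC with non-quadratic $f$.

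\subsection{Results}

We prove the main theorem of \cite{CV19} in the following sharp form.

\begin{thm}\label{thm:upper}
	Let $f$ be $\mu$-strongly convex and $L$-smooth, and let $0<T\le\pi/(2\sqrt L)$. Then ideal HMC has spectral gap
	\[
		\gamma\ \ge\ 1-\cos(\sqrt\mu\,T)\ \ge\ \mu T^2/3 .
	\]
	In particular, $\Trel\le 12\kappa$ for $T=1/(2\sqrt L)$.
\end{thm}

Section~\ref{sec:upper} contains the entire proof. For completeness, we then derive the two companion results of \cite{CV19}. The first is their Gaussian lower bound, which now matches the upper bound exactly.

\begin{thm}\label{thm:lower}
	For all $0<\mu\le L$ there is a $\mu$-strongly convex and $L$-smooth quadratic $f$ such that $\gamma\le 1-\cos(\sqrt\mu\,T)$ for every $T>0$. Hence the first inequality of Theorem~\ref{thm:upper} can be an equality, and $\Trel\ge 2c^2\kappa$ for this $f$ when $T=1/(c\sqrt L)$, $c>0$.
\end{thm}

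The second is the guarantee for the discretized algorithm. In \cite{CV19} it is obtained for twice differentiable $f$ and $c=16000$, using the ODE solver of \cite{LSV18}, with an additional logarithmic factor in the cost. Euler's method turns out to be sufficient.

\begin{thm}\label{thm:discrete}
	Let $f$ be $\mu$-strongly convex and $L$-smooth, let $c\ge2$ be a constant, and let $0<\eps<\sqrt d$. Run HMC from $x^{(0)}=\arg\min f$ with $T=1/(c\sqrt L)$ and $\delta=\sqrt\mu\,T^2\eps/16$, for $N=\lceil 3c^2\kappa\log(2\sqrt d/\eps)\rceil$ steps. Then the law $\nu_N$ of $x^{(N)}$ satisfies
	\[
		W_2(\nu_N,\nu)\le \eps/\sqrt\mu .
	\]
	With Euler's method as the solver, the expected cost of a step, averaged over the $N$ steps, is $O(\sqrt{\kappa d}/\eps)$ evaluations of $\grad f$ and $O(\sqrt\kappa\, d^{3/2}/\eps)$ further operations.
\end{thm}

The table places Theorem~\ref{thm:upper} beside the earlier bounds for ideal HMC.

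\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline
reference & step-size & bound on $\Trel$\\
\hline
\cite{MS17} & $T=\sqrt\mu/(2\sqrt2L)$ & $O(\kappa^2)$\\
\cite{LSV18} & $T=\mu^{1/4}/(2L^{3/4})$ & $O(\kappa^{1.5})$\\
\cite{CV19} & $T\le 1/(2\sqrt L)$ & $8/(\mu T^2)$\\
Theorem~\ref{thm:upper} & $T\le\pi/(2\sqrt L)$ & $1/(1-\cos(\sqrt\mu\,T))$, attained\\
\hline
\end{tabular}}
\end{center}

\section{Convergence of ideal HMC}\label{sec:upper}

We first show that two trajectories with a common initial velocity contract at least as much as they would in the potential $\frac\mu2\norm{x}^2$.

\begin{lemma}[Contraction bound]\label{lem:contraction}
	Let $x(t)$ and $y(t)$ solve \eqref{eq:ode} with $x'(0)=y'(0)$. For $0\le t\le\pi/(2\sqrt L)$,
	\[
		\norm{x(t)-y(t)}\le\cos(\sqrt\mu\,t)\,\norm{x(0)-y(0)} .
	\]
\end{lemma}

The only property of $f$ that enters is the textbook fact that a gradient descent step of size $1/L$ contracts distances by the factor $1-\mu/L$. We state it in rescaled form, and recall its proof in Section~\ref{subsec:claim}.

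\begin{claim}\label{claim:lip}
	The map $G(x)=Lx-\grad f(x)$ is $(L-\mu)$-Lipschitz.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
	Let $z(t)=x(t)-y(t)$ and $r(t)=\cos(\sqrt\mu\,t)\norm{z(0)}$. Both have derivative zero at $t=0$, and
	\[
		z''+Lz=G(x)-G(y),\qquad r''+Lr=(L-\mu)\,r .
	\]
	With $K(t)=\sin(\sqrt L\,t)/\sqrt L$, variation of constants gives
	\begin{align*}
		z(t)&=\cos(\sqrt L\,t)\,z(0)+\int_0^tK(t-s)\,\big(G(x(s))-G(y(s))\big)\,\dif s,\\
		r(t)&=\cos(\sqrt L\,t)\,\norm{z(0)}+\int_0^tK(t-s)\,(L-\mu)\,r(s)\,\dif s .
	\end{align*}
	On the interval $[0,\pi/(2\sqrt L)]$, the functions $\cos(\sqrt L\,t)$ and $K(t)$ are nonnegative, and $K$ has integral $1/L$. Let $M$ be the maximum of $\norm{z}-r$ on this interval. Taking $t=0$ shows that $M\ge0$. Apply the triangle inequality and Claim~\ref{claim:lip} to the first formula, and subtract the second:
	\[
		\norm{z(t)}-r(t)\ \le\ (L-\mu)\int_0^tK(t-s)\,\big(\norm{z(s)}-r(s)\big)\,\dif s\ \le\ \Big(1-\frac\mu L\Big)M .
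	\]
	Hence $M\le(1-\mu/L)M$, and so $M=0$.
\end{proof}

That contraction of a reversible chain implies a spectral gap is well known; \cite{CV19} quotes it from Ollivier \cite{O09}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
	Put $\theta=\cos(\sqrt\mu\,T)$. Using the same velocity at two starting points, we see from Lemma~\ref{lem:contraction} that $P$ maps $\ell$-Lipschitz functions to $\theta\ell$-Lipschitz functions. Let $g\in L_2^0(\nu)$ be $\ell$-Lipschitz with $\norm{g}_\nu=1$. Since $P^ng$ has mean zero, for independent $X,Y\sim\nu$ we have
	\[
		\norm{P^ng}_\nu^2=\tfrac12\,\Exp\big(P^ng(X)-P^ng(Y)\big)^2\le\tfrac12\,\theta^{2n}\ell^2\,\Exp\norm{X-Y}^2 .
	\]
	By self-adjointness, $\norm{P^ng}_\nu^2=\ip{g}{P^{2n}g}_\nu\le\norm{P^{2n}g}_\nu$. Therefore $\norm{Pg}_\nu\le\norm{P^ng}_\nu^{1/n}$ whenever $n$ is a power of two, and letting $n\to\infty$ gives $\norm{Pg}_\nu\le\theta$. Mean-zero Lipschitz functions are dense in $L_2^0(\nu)$, so $\gamma\ge1-\theta$. Finally, $1-\cos u\ge u^2/2-u^4/24\ge u^2/3$ for $0\le u\le2$.
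\end{proof}

Since $\cos^2u\le\cos u\le1-u^2/3$ on $[0,\pi/2]$, we have recovered both assertions of Theorem~\ref{thm:CV}.

\subsection{Proof of Claim~\ref{claim:lip}}\label{subsec:claim}

\begin{proof}
	If $f\in C^2$, the Jacobian $LI-\grad^2f$ of $G$ is symmetric with eigenvalues in $[0,L-\mu]$, which proves the claim. In general, convolve $f$ with a $C^\infty$ probability density supported in the ball of radius $\eta$ about the origin. The result is $C^\infty$, and as an average of translates of $f$ it is $\mu$-strongly convex and $L$-smooth. Its gradient is everywhere within $L\eta$ of $\grad f$. Apply the first case and let $\eta\to0$.
\end{proof}

\section{Lower bound for ideal HMC}

The example and the test function are those of \cite{CV19}. It is enough to notice that the test function is an eigenfunction of $P$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
	On $\R^2$, let $f(p,q)=(\mu p^2+Lq^2)/2$. The first coordinate of a solution of \eqref{eq:ode} satisfies
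	\[
		p(T)=\cos(\sqrt\mu\,T)\,p(0)+\frac{\sin(\sqrt\mu\,T)}{\sqrt\mu}\,p'(0).
	\]
	The initial velocity has mean zero, so the function $g(p,q)=p$, which lies in $L_2^0(\nu)$, satisfies $Pg=\cos(\sqrt\mu\,T)\,g$. Thus $\gamma\le1-\cos(\sqrt\mu\,T)\le\mu T^2/2$.
\end{proof}

\section{Convergence rate of discretized HMC}

We follow the plan of \cite{LSV18,CV19}. Contraction keeps the numerical errors from accumulating, the cost of a step depends on its initial velocity and gradient, and the gradients are small on average. The next lemma supplies the last two points. Its second part takes the place of \cite[Lemma 4.2]{LSV18}.

\begin{lemma}\label{lem:step}
	Let $0<T\le1/(2\sqrt L)$, let $x(t)$ solve \eqref{eq:ode}, and put $a=\norm{x'(0)}$ and $b=T\norm{\grad f(x(0))}$.
	\begin{enumerate}
		\item Euler's method with $n$ equal substeps computes $x(T)$ with error at most $5T(a+b)/n$.
		\item We have $b^2\le 8a^2+8\big(f(x(0))-f(x(T))\big)$.
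	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $V=\max_{[0,T]}\norm{x'}$. For $0\le t\le T$ we have $\norm{\grad f(x(t))-\grad f(x(0))}\le LVt$, and integrating gives
	\begin{equation}\label{eq:velocity}
		\norm{x'(t)-x'(0)+t\grad f(x(0))}\le LVt^2/2\le V/8 .
	\end{equation}
	In particular $V\le a+b+V/8$, that is, $V\le\frac87(a+b)$.

	For part 1, the curve $Z(s)=(x(Ts)/T,\,x'(Ts))$, $0\le s\le1$, solves $Z'=F(Z)$ for the $1$-Lipschitz field $F(p,q)=(q,-T\grad f(Tp))$. Its speed is at most $V+b+V/4\le3(a+b)$. An Euler substep $Z\mapsto Z+F(Z)/n$ started on the curve therefore makes an error of at most $3(a+b)/(2n^2)$. The later substeps magnify this by at most $(1+1/n)^n\le e$. The $n$ errors add up to at most $5(a+b)/n$, and the position is $T$ times the first component of $Z$.

	For part 2, \eqref{eq:velocity} gives $\norm{x'(T)}\ge b-a-(a+b)/7$, or $6b\le7\norm{x'(T)}+8a$. By Cauchy--Schwarz, $b^2\le4(\norm{x'(T)}^2+a^2)$. Now substitute $\norm{x'(T)}^2=a^2+2\big(f(x(0))-f(x(T))\big)$, which is conservation of energy.
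\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
	Let $y^{(k)}$ be ideal HMC driven by the same velocities $v_k$ and started from an independent $y^{(0)}\sim\nu$, so that $y^{(N)}\sim\nu$. With $\theta=\cos(\sqrt\mu\,T)\le1-\mu T^2/3$, Lemma~\ref{lem:contraction} gives
	\[
		\norm{x^{(k)}-y^{(k)}}\le\theta\,\norm{x^{(k-1)}-y^{(k-1)}}+\delta .
	\]
	By strong convexity and integration by parts, $\mu\,\Exp\norm{y^{(0)}-x^{(0)}}^2\le\Exp\ip{\grad f(y^{(0)})}{y^{(0)}-x^{(0)}}=d$. Hence
	\[
		W_2(\nu_N,\nu)\le\theta^N\sqrt{d/\mu}+\frac{\delta}{1-\theta}\le\Big(\frac12+\frac3{16}\Big)\frac{\eps}{\sqrt\mu}\le\frac\eps{\sqrt\mu}.
	\]

	To bound the cost, let $a_k=\norm{v_k}$ and $b_k=T\norm{\grad f(x^{(k-1)})}$. By part 1 of Lemma~\ref{lem:step}, step $k$ needs at most
	\[
		1+5T(a_k+b_k)/\delta=1+80c\sqrt\kappa\,(a_k+b_k)/\eps
	\]
	substeps, each using one gradient and $O(d)$ operations. Since $\eps<\sqrt d$ and $\Exp a_k^2=d$, by Cauchy--Schwarz it remains to show that $\Exp\sum_{k=1}^Nb_k^2=O(Nd)$.

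	Sum part 2 of Lemma~\ref{lem:step} over the $N$ steps. We have $f(x^{(0)})-f(x_N(T))\le0$ by the choice of $x^{(0)}$. For $1\le k<N$, convexity gives $f(x^{(k)})-f(x_k(T))\le\delta\norm{\grad f(x^{(k)})}=\delta b_{k+1}/T$. As $8\delta/T\le\sqrt d$, we obtain
	\[
		\sum_{k=1}^Nb_k^2\ \le\ 8\sum_{k=1}^Na_k^2+\sqrt d\,\sum_{k=1}^Nb_k\ \le\ 8\sum_{k=1}^Na_k^2+\frac{Nd}2+\frac12\sum_{k=1}^Nb_k^2 .
	\]
	Rearranging and then taking expectations gives $\Exp\sum_{k=1}^Nb_k^2\le17Nd$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPSS11}
A.~Beskos, F.~J. Pinski, J.~M. Sanz-Serna, and A.~M. Stuart.
Hybrid Monte Carlo on Hilbert spaces.
\emph{Stochastic Processes and their Applications}, 121(10):2201--2230, 2011.

\bibitem{BE19}
N.~Bou-Rabee and A.~Eberle.
Two-scale coupling for preconditioned Hamiltonian Monte Carlo in infinite dimensions.
arXiv:1909.07962, 2019.

\bibitem{BM22}
N.~Bou-Rabee and M.~Marsden.
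Unadjusted Hamiltonian MCMC with stratified Monte Carlo time integration.
arXiv:2211.11003, 2022.

\bibitem{BS20}
N.~Bou-Rabee and K.~Schuh.
Convergence of unadjusted Hamiltonian Monte Carlo for mean-field models.
arXiv:2009.08735, 2020.

\bibitem{CE75}
J.~Cheeger and D.~G. Ebin.
\emph{Comparison Theorems in Riemannian Geometry}.
North-Holland, 1975.

\bibitem{CV19}
Z.~Chen and S.~S. Vempala.
Optimal convergence rate of Hamiltonian Monte Carlo for strongly logconcave distributions.
arXiv:1905.02313, 2019. Journal version: \emph{Theory of Computing}, 18(9):1--18, 2022. Statement numbers refer to the 2019 version.

\bibitem{Chewi}
S.~Chewi.
\emph{Log-Concave Sampling}. Book draft.

\bibitem{LSV18}
Y.~T. Lee, Z.~Song, and S.~S. Vempala.
Algorithmic theory of ODEs and sampling from well-conditioned logconcave densities.
arXiv:1812.06243, 2018.

\bibitem{MS17}
O.~Mangoubi and A.~Smith.
Rapid mixing of Hamiltonian Monte Carlo on strongly log-concave distributions.
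arXiv:1708.07114, 2017.

\bibitem{MSWW26}
S.~Mitra, V.~Srinivasan, X.~Wang, and A.~Wibisono.
Accelerated mixing time of randomized Hamiltonian Monte Carlo.
arXiv:2607.12902, 2026.

\bibitem{M22}
P.~Monmarch\'e.
An entropic approach for Hamiltonian Monte Carlo: the idealized case.
arXiv:2209.13405, 2022.

\bibitem{O09}
Y.~Ollivier.
Ricci curvature of Markov chains on metric spaces.
\emph{Journal of Functional Analysis}, 256(3):810--864, 2009.

\bibitem{V21}
N.~K. Vishnoi.
An introduction to Hamiltonian Monte Carlo method for sampling.
arXiv:2108.12107, 2021.

\bibitem{WW22}
J.-K. Wang and A.~Wibisono.
Accelerating Hamiltonian Monte Carlo via Chebyshev integration time.
arXiv:2207.02189, 2022.

\end{thebibliography}

\end{document}
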